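\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{The WALA conjecture by averaging over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
A.~Merlo recently settled the WALA conjecture of G.~David and S.~Semmes. He showed that an AD-regular measure has integer dimension and is uniformly rectifiable whenever Lipschitz functions are weakly approximable on it by the elements of a finite-dimensional space. We give a short proof of this theorem in full generality. The required Lipschitz functions are built from bump functions by an $L^2$ average over scales. The only non-elementary input is the BAUP criterion of David and Semmes.

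\tableofcontents

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ is infinitesimally affine at almost every point. J.~R.~Dorronsoro \cite{Dorronsoro} showed that it is also nearly affine at most scales: the balls on which the approximation is poor obey a packing estimate. Both statements make sense for other measures, and one can ask what each of them forces on the measure.

For Rademacher's theorem the answer is well understood. Building on the work of G.~Alberti, M.~Cs\"ornyei and D.~Preiss \cite{ACP}, G.~Alberti and A.~Marchese \cite{AM} identified the directions along which all Lipschitz functions are differentiable almost everywhere with respect to a given measure. G.~De Philippis and F.~Rindler \cite{DPR} proved that these directions fill $\R^n$ only if the measure is absolutely continuous. For the parallel theory in metric spaces see \cite{Cheeger,Bate15}.

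For Dorronsoro's theorem the question belongs to the theory of uniform rectifiability of G.~David and S.~Semmes \cite{DS91,DS93}. They showed that affine approximation holds on uniformly rectifiable sets, and they proved the converse in dimension one \cite[Part III, Chapter 4]{DS93}. The converse in higher dimensions, known as the WALA conjecture, was proved in 2026 by A.~Merlo \cite{Merlo}. The purpose of this paper is to give a short proof of his theorem.

\subsection*{The WALA conjecture and main results}

Let $\alpha>0$. A Radon measure $\mu$ on $\R^n$, whose support $E$ has more than one point, is \emph{$\alpha$-AD-regular} with constant $D$ if
\[
D^{-1}r^\alpha\le\mu(B(x,r))\le Dr^\alpha\qquad\text{for all }(x,r)\in H:=E\times(0,\diam E).
\]
If $\alpha$ is an integer, $\mu$ is \emph{uniformly rectifiable} when there are $\theta,L>0$ such that, for every $(x,r)\in H$, some $L$-Lipschitz image of a ball of radius $r$ in $\R^\alpha$ meets $B(x,r)$ in a set of $\mu$-measure at least $\theta r^\alpha$.

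We equip $H$ with the measure $d\sigma=d\mu\,dr/r$. A subset of $H$ is \emph{Carleson} with constant $K$ if it is contained in a Borel set $\mathscr S\subseteq H$ such that
\[
\sigma\big(\mathscr S\cap(B(x,\rho)\times(0,\rho))\big)\le K\rho^\alpha\qquad\text{for all }x\in E\text{ and }\rho>0.
\]

Let $\mathcal F$ be a finite-dimensional vector space of Borel functions on $\R^n$. (For a subspace of $L^1_{\mathrm{loc}}(\R^n)$, fix Borel representatives of a basis.) For $f$ continuous, $(x,r)\in H$ and $1\le q<\infty$, put
\[
\Omega_q(f;x,r):=\inf_{h\in\mathcal F}\frac1r\Big(\fint_{B(x,r)}|f-h|^q\,d\mu\Big)^{1/q},
\]
and use the essential supremum if $q=\infty$. The measure $\mu$ satisfies $\mathrm{GWALA}_q$ with respect to $\mathcal F$ if for each $\varepsilon>0$ there is $K(\varepsilon)$ such that, for every $1$-Lipschitz $f:\R^n\to\R$, the set
\[
\{(x,r)\in H:\Omega_q(f;x,r)>\varepsilon\}
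\]
is Carleson with constant $K(\varepsilon)$. The WALA condition is the case in which $\mathcal F$ consists of the affine functions. In \cite{Merlo} the estimate is also required at radii $r\ge\diam E$, which we shall not need.

\begin{theorem}[{Merlo \cite[Theorem 1.2]{Merlo}}]\label{thm:main}
Suppose that an $\alpha$-AD-regular measure $\mu$ on $\R^n$ satisfies $\mathrm{GWALA}_q$ for some $q\in[1,\infty]$ and some finite-dimensional space $\mathcal F$. Then $\alpha$ is an integer and $\mu$ is uniformly rectifiable.
\end{theorem}

Both conclusions will follow from one packing estimate. Let $k:=\lceil\alpha\rceil$ and $0<\delta<1$. We call a pair $(x,r)\in H$ \emph{$\delta$-ruled} if there is a $k$-dimensional linear subspace $V\subseteq\R^n$ such that
\begin{equation}\label{eq:ruled}
\dist(y+w,E)\le\delta r\qquad\text{for all }y\in E\cap B(x,r)\text{ and all }w\in V\text{ with }|w|\le2r.
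\end{equation}

\begin{theorem}\label{thm:ruled}
Under the assumptions of Theorem~\ref{thm:main}, for every $\delta\in(0,1)$ the pairs that are not $\delta$-ruled form a Carleson set.
\end{theorem}

As far as we know, \cite{Merlo} contains the only previous proof of Theorem~\ref{thm:main}. It first obtains the integrality of $\alpha$ from a qualitative theorem, which relies on the decomposability bundle and on \cite{DPR}. It then develops a quantitative theory of cubes that are invariant along curves, of sets of small width, and of the joining of cones. D.~Bate \cite{Bate26} has since derived the qualitative theorem from the theory of Lipschitz differentiability spaces. We use none of these results, and we do not reprove the qualitative theorem.

\subsection*{A substitute for width functions}

To contradict GWALA one must add many perturbations, at different scales, without accumulating a large Lipschitz constant. This is possible if each perturbation has a small gradient near most of $E$, which is where the later ones are placed. In \cite{Merlo} the gradient is cancelled by the width functions of \cite{ACP,AM}. Our starting point is that it is enough to cancel it \emph{in the mean}.

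If $\mu$ is invariant under translation by the vectors of $V$, then $\int\nabla u\,d\mu$ is orthogonal to $V$ for every test function $u$. In the opposite direction, if \eqref{eq:ruled} fails for every $V$, then these vectors span at least $m:=n-k+1$ dimensions, and bump functions suffice to detect this. So a cube $Q$ around a ball that is not ruled supports a smooth $\R^m$-valued map whose gradient has, as its $\mu$-mean on $Q$, an orthogonal projection $P$ of rank $m$.

Suppose that many nested generations of such cubes almost cover a cube $R$ and have almost the same $P$. Let $U_i$ be the sum of the maps of the $i$-th generation. The fields $P-\nabla U_i$ then behave like bounded martingale differences. Hence the map
\[
v(y)=Py-\frac1M\sum_{i=1}^MU_i(y)
\]
has gradient of size $M^{-1/2}$ in $L^2(\mu)$ on $R$. It is also uniformly close to $P$, and its Lipschitz constant does not depend on $M$.

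\subsection*{Structure of the proof}

The kernel of $P$ has dimension $k-1<\alpha$. Therefore $P$, and with it $v$, takes many separated values on every ball centred on $E$. Composing $v$ with bump functions gives functions that are far from $\mathcal F$ and still have a small gradient on most of $E$. We do this on $N$ consecutive blocks of $M$ generations, leaving out the few cubes on which the earlier gradients are not small. A sum with random signs then violates GWALA when $N$ is large. So the generations cannot almost cover $R$, and Theorem~\ref{thm:ruled} follows. Finally, ruled pairs exist for small $\delta$ only if $\alpha=k$, and at such pairs $E$ is close to a union of planes.

Several ingredients come from earlier work. The overall plan is that of \cite{Merlo}: either the support is invariant in enough directions, or one can cancel transverse derivatives and perturb along a tower of cubes. The linear algebra in Lemma~\ref{lem:avoid} is the device of \cite[Part III, Chapter 4]{DS93}, also used in \cite{Merlo}. Non-differentiable functions are built from sums of functions with locally small slopes in \cite{Bate15}. The use of generations to test a Carleson condition is standard, see \cite[Lemma 7]{NTV}. The averaging is the proof of the Banach--Saks theorem in Hilbert space. Its qualitative background is the relation between tangent spaces to a measure and closability of the gradient, for which see \cite{BBS,ABM,AAB}. What we add is the use of test maps with prescribed mean gradient, and of their averages, in place of the geometric constructions of \cite{Merlo}.

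\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation, proves two lemmas on the coefficients $\Omega$ and recalls the BAUP criterion. In Section~\ref{sec:quant} we construct the test maps, average them, and prove Theorems~\ref{thm:ruled} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $\mu$ is $\alpha$-AD-regular with constant $D$, and we use the following symbols.
\begin{center}
\begin{tabular}{ll}
\hline
$B(x,r)$ & the closed ball with centre $x$ and radius $r$\\
$d$ & the dimension of $\mathcal F$\\
$k,\ m$ & the integers $\lceil\alpha\rceil$ and $n-k+1$\\
$\mathcal P$ & the compact set of $m\times n$ matrices with orthonormal rows\\
$\ell(Q)$ & the side length of a cube $Q$\\
$|\cdot|_\infty$ & the maximum norm on $\R^m$\\
$\osc_Q X$ & the supremum of $|X(y)-X(z)|$ over $y,z\in Q$\\
\hline
\end{tabular}
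\end{center}
Matrices carry the Hilbert--Schmidt norm and inner product. The letters $c,C$ denote positive constants that may change from line to line. In this section they depend only on $n,\alpha,D,d$.

The set $E\cap B(z,r)$ is covered by $C$ balls centred on $E$ of radius $\frac12\min\{r,\diam E\}$. Hence
\begin{equation}\label{eq:upper}
\mu(B(z,r))\le Cr^\alpha\qquad\text{for all }z\in\R^n\text{ and }r>0.
\end{equation}
Covering a ball by small balls shows in turn that $\alpha\le n$, so $1\le k,m\le n$. Each $P\in\mathcal P$ has a kernel of dimension $k-1<\alpha$ and is an isometry on the orthogonal complement of this kernel.

\subsection{Dyadic cubes}

We only need ordinary cubes of $\R^n$. For $\zeta\in\{0,\frac13\}^n$ consider the grid
\[
\mathcal D^\zeta:=\big\{2^{-j}\big([0,1)^n+z+(-1)^j\zeta\big):j\in\Z,\ z\in\Z^n\big\}.
\]
Two cubes of the same grid are either nested or disjoint. The next lemma is the well-known one-third trick, see for instance \cite{Okikiolu}.

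\begin{lemma}\label{lem:third}
For all $x\in\R^n$ and $r>0$ there is a cube $Q$ in one of the grids such that $B(x,4r)\subseteq Q$ and $\ell(Q)\le48r$.
\end{lemma}

\begin{proof}
Choose $j$ with $24r<2^{-j}\le48r$. On the line, the endpoints of the intervals of length $2^{-j}$ of the two grids are at least $2^{-j}/3>8r$ apart. So a closed interval of length $8r$ avoids the endpoints of one of the two grids. Apply this in each coordinate.
\end{proof}

\subsection{The coefficients $\Omega$}

Write $\Omega:=\Omega_1$. Since $\Omega\le\Omega_q$, the condition $\mathrm{GWALA}_q$ implies $\mathrm{GWALA}_1$, and we use only the latter. For fixed $(x,r)$, the map $f\mapsto\Omega(f;x,r)$ is a seminorm on continuous functions. This allows us to apply the hypothesis to many functions at once, without estimating how they interact.

\begin{lemma}\label{lem:signs}
Suppose that $\mu$ satisfies $\mathrm{GWALA}_1$ with constants $K(\cdot)$. Let $\Lambda>0$, and let $g_1,\dots,g_J\in C^1(\R^n)$ satisfy $\sum_i|\nabla g_i|\le\Lambda$ on $\R^n$. Then for every $\varepsilon>0$ the set
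\[
\mathscr A:=\big\{(x,r)\in H:\max_i\Omega(g_i;x,r)>\varepsilon\big\}
\]
is Carleson with constant $2K(\varepsilon/\Lambda)$.
\end{lemma}

\begin{proof}
For $\omega\in\{-1,1\}^J$ the function $f_\omega:=\Lambda^{-1}\sum_i\omega_ig_i$ is $1$-Lipschitz. Let $\mathscr S_\omega$ be a Borel set containing $\{\Omega(f_\omega;\cdot,\cdot)>\varepsilon/\Lambda\}$ and satisfying the Carleson estimate with constant $K(\varepsilon/\Lambda)$.

Suppose that $\Omega(g_i;x,r)>\varepsilon$. If $\omega$ and $\omega'$ differ exactly in the $i$-th entry, then $f_\omega-f_{\omega'}=\pm2g_i/\Lambda$. By the triangle inequality, $(x,r)\in\mathscr S_\omega\cup\mathscr S_{\omega'}$. Thus every point of $\mathscr A$ lies in $\mathscr S_\omega$ for at least half of the $\omega$, that is,
\[
\mathscr A\subseteq\Big\{2^{-J}\sum_\omega\mathbf 1_{\mathscr S_\omega}\ge\tfrac12\Big\}.
\]
Chebyshev's inequality completes the proof.
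\end{proof}

\subsection{Avoiding a finite-dimensional space}

Fix a smooth function $\psi:\R^m\to[0,1]$ that equals $1$ on $[-3,3]^m$ and is supported in $(-4,4)^m$. The next lemma shows that any map close to an element of $\mathcal P$ produces, on any ball, a function far from $\mathcal F$.

\begin{lemma}\label{lem:avoid}
There are $A\ge2$ and $c_0>0$, depending only on $n,\alpha,D,d$, with the following property. Let $P\in\mathcal P$, $(x,s)\in H$ and $At\le s\le2At$. Let $v:\R^n\to\R^m$ be continuous, with $|v(y)-Py|\le t$ for all $y\in B(x,s)$. Then
\[
\Omega\big(t\,\psi(v/t-a);x,s\big)>c_0\qquad\text{for some }a\in\Z^m.
\]
\end{lemma}

\begin{proof}
For $p\in\R^m$, the set $\{y\in B(x,s):|Py-p|_\infty\le8t\}$ is covered by $CA^{k-1}$ balls of radius $t$. By \eqref{eq:upper} its measure is at most $CA^{k-1}t^\alpha$, whereas $\mu(B(x,s/2))\ge cA^\alpha t^\alpha$. Since $k-1<\alpha$, we can fix $A$ so large that $d$ such sets never cover $E\cap B(x,s/2)$. We may therefore choose successively $y_0,\dots,y_d\in E\cap B(x,s/2)$ with
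\[
|Py_i-Py_j|_\infty>8t\qquad\text{for }i\ne j.
\]
The balls $B_j:=B(y_j,t)$ are disjoint and contained in $B(x,s)$.

Pick $a_i\in\Z^m$ with $|Py_i/t-a_i|_\infty\le\frac12$, and put $g_i:=t\,\psi(v/t-a_i)$. On $B_j$ we have $|v-Py_j|\le2t$. Hence $g_i=t$ on $B_i$, and $g_i=0$ on $B_j$ for $j\neq i$.

Only those $h\in\mathcal F$ that are $\mu$-integrable on $B(x,s)$ matter in the definition of $\Omega$. For these $h$, the vectors $(\int_{B_j}h\,d\mu)_{j=0}^d$ form a proper subspace of $\R^{d+1}$. Let $\lambda$ be a non-zero vector orthogonal to it, normalized so that $\lambda_i=\max_j|\lambda_j|=1$ for some $i$. Then for every such $h$,
\[
t\,\mu(B_i)=\sum_{j=0}^d\lambda_j\int_{B_j}(g_i-h)\,d\mu\le\int_{B(x,s)}|g_i-h|\,d\mu.
\]
It follows that $\Omega(g_i;x,s)\ge D^{-2}(t/s)^{\alpha+1}\ge D^{-2}(2A)^{-\alpha-1}=:2c_0$.
\end{proof}

\subsection{A uniform rectifiability criterion}

We shall quote one theorem, the criterion of bilateral approximation by unions of planes (BAUP). The proof in \cite{Merlo} also ends with a version of it.

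\begin{theorem}[{David--Semmes \cite[Part II, Chapter 3, Proposition 3.18]{DS93}; see also \cite[\S1.1]{AV}}]\label{thm:baup}
Let $\mu$ be $k$-AD-regular on $\R^n$, with $k$ an integer. Suppose that for every $\delta\in(0,1)$ and every $(x,r)\in H$ outside a Carleson set, which may depend on $\delta$, there is a finite union $Z$ of affine $k$-planes such that
\[
\sup_{y\in E\cap B(x,r)}\dist(y,Z)\le\delta r\qquad\text{and}\qquad\sup_{z\in Z\cap B(x,r)}\dist(z,E)\le\delta r.
\]
Then $\mu$ is uniformly rectifiable.
\end{theorem}

\begin{remark}
The criterion is often stated for $k<n$ and unbounded $E$. The case $k=n$ is trivial. If $E$ is bounded, add to $\mu$ the $k$-dimensional Hausdorff measure on a $k$-plane at distance $10\diam E$ from $E$. The sum is AD-regular and satisfies the hypothesis. Indeed, the added plane serves as $Z$ when $r\ge11\delta^{-1}\diam E$, and the pairs with $\diam E\le r\le11\delta^{-1}\diam E$ form a Carleson set. Balls centred on $E$ of radius less than $\diam E$ miss the plane, so the conclusion passes back to $\mu$.
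\end{remark}

\section{Quantitative results}\label{sec:quant}

In this section we prove Theorems~\ref{thm:ruled} and~\ref{thm:main}. We fix $\delta\in(0,1)$. In \S\S\ref{sub:test}--\ref{sub:pack} the constants $c,C$ may depend on $\delta$ as well as on $n,\alpha,D,d$. They never depend on the integers $N,M$ introduced below, nor on the cubes or matrices involved.

\subsection{Bad cubes and test maps}\label{sub:test}

We first pass from pairs that are not ruled to cubes.

\begin{definition}\label{def:bad}
A cube $Q$ of one of the grids is \emph{bad} if there is a pair $(x_Q,r_Q)\in H$, not $\delta$-ruled, such that $B(x_Q,4r_Q)\subseteq Q$ and $\ell(Q)\le48r_Q$. We fix one such pair for each bad cube, and write $B_Q:=B(x_Q,r_Q)$.
\end{definition}

By AD-regularity and \eqref{eq:upper}, every bad cube satisfies
\begin{equation}\label{eq:mass}
c\,\ell(Q)^\alpha\le\mu(B_Q)\le\mu(Q)\le C\ell(Q)^\alpha.
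\end{equation}
The following lemma is the only place where we use that the pair is not ruled. Its proof slides a bump function off the support of $\mu$.

\begin{lemma}\label{lem:test}
For every bad cube $Q$ there is a smooth map $u_Q:\R^n\to\R^m$, supported in $Q$, such that
\begin{equation}\label{eq:size}
|\nabla^ju_Q|\le C\ell(Q)^{1-j}\qquad\text{for }j=0,1,2,
\end{equation}
and such that the matrix $P_Q:=\fint_Q\nabla u_Q\,d\mu$ belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
Write $r:=r_Q$ and $\xi(u):=\fint_Q\nabla u\,d\mu$. We construct the components $u^1,\dots,u^m$ one at a time. Suppose that $i\le m$ and that $u^1,\dots,u^{i-1}$ are supported in $Q$, satisfy \eqref{eq:size}, and have orthonormal means $e_l:=\xi(u^l)$.

Since $i-1\le n-k$, there is a $k$-dimensional subspace $V$ orthogonal to $e_1,\dots,e_{i-1}$. As \eqref{eq:ruled} fails for $V$, there are $y\in E\cap B_Q$ and $w\in V$ with
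\[
|w|\le2r\qquad\text{and}\qquad\dist(y+w,E)>\delta r.
\]
Fix a smooth $\varphi:\R^n\to[0,1]$ supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. For $0\le\tau\le1$ put
\[
\varphi_\tau(z):=r\,\varphi\Big(\frac{z-y-\tau w}{\delta r}\Big),\qquad F(\tau):=\fint_Q\varphi_\tau\,d\mu.
\]
Each $\varphi_\tau$ is supported in $B(x_Q,4r)\subseteq Q$ and satisfies \eqref{eq:size}. We have
\[
F(0)\ge r\,\frac{\mu(B(y,\delta r/2))}{\mu(Q)}\ge cr,\qquad F(1)=0,\qquad F'(\tau)=-w\cdot\xi(\varphi_\tau).
\]
By the mean value theorem, $w\cdot\xi(\varphi_\tau)\ge cr$ for some $\tau$. Set
\[
\tilde u:=\varphi_\tau-\sum_{l<i}\big(\xi(\varphi_\tau)\cdot e_l\big)u^l .
\]
Then $\tilde u$ satisfies \eqref{eq:size} with a larger constant, and $\xi(\tilde u)$ is orthogonal to $e_1,\dots,e_{i-1}$. Moreover $w\cdot\xi(\tilde u)=w\cdot\xi(\varphi_\tau)\ge cr$, so $|\xi(\tilde u)|\ge c/2$. We take $u^i:=\tilde u/|\xi(\tilde u)|$.
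\end{proof}

\subsection{Averaging over generations}\label{sub:avg}

We now combine the test maps of many nested cubes. For this their mean gradients must nearly agree.

\begin{definition}
Let $M\geq 1$ be an integer and $P\in\mathcal P$. An \emph{$(M,P)$-family} is a finite family $\mathcal B$ of bad cubes, all in the same grid, such that $|P_Q-P|\le1/M$ for every $Q\in\mathcal B$. For $R\in\mathcal B$ and $i\ge0$, the \emph{generation} $\mathcal G_i(R)$ consists of the cubes $Q\in\mathcal B$, $Q\subseteq R$, for which exactly $i$ cubes $Q'\in\mathcal B$ satisfy $Q\subsetneq Q'\subseteq R$. The union of the cubes of $\mathcal G_i(R)$ is denoted by $G_i(R)$.
\end{definition}

We omit $R$ from the notation when it is clear. The cubes of one generation are disjoint. If $i\le i'$, then each $Q'\in\mathcal G_{i'}$ lies in a unique $Q\in\mathcal G_i$, and
\begin{equation}\label{eq:decay}
\ell(Q')\le2^{i-i'}\ell(Q).
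\end{equation}
The next proposition is the heart of the proof. Each block of $M$ generations gives a map that is close to $P$ but has a small gradient on most of $E\cap R$.

\begin{proposition}\label{prop:avg}
Let $\mathcal B$ be an $(M,P)$-family, let $R\in\mathcal B$, and let $N\ge1$ be an integer such that
\begin{equation}\label{eq:cover}
\mu(G_{NM}(R))\ge(1-1/M)\,\mu(R).
\end{equation}
Then there are smooth maps $v_0,\dots,v_{N-1}:\R^n\to\R^m$ such that:
\begin{enumerate}
\item[(i)] $|\nabla v_j|\le C$ on $\R^n$;
\item[(ii)] $|v_j(y)-Py|\le C\ell(Q)/M$ whenever $y\in Q\in\mathcal G_{jM}$;
\item[(iii)] $\osc_Q\nabla v_j\le C/M$ whenever $Q\in\mathcal G_{j'M}$ and $j'>j$;
\item[(iv)] $\int_R|\nabla v_j|^2\,d\mu\le C\mu(R)/M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U_i:=\sum_{Q\in\mathcal G_i}u_Q$ and $X_i:=P-\nabla U_i$, and define
\[
v_j(y):=Py-\frac1M\sum_{i=jM+1}^{(j+1)M}U_i(y),\qquad\text{so that}\qquad\nabla v_j=\frac1M\sum_{i=jM+1}^{(j+1)M}X_i .
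\]
The maps in the sum $U_i$ have disjoint supports. So \eqref{eq:size} and \eqref{eq:decay} give $|X_i|\le C$ on $\R^n$ and, for $i\le i'$,
\begin{equation}\label{eq:two}
\sup_Q|U_{i'}|\le C2^{i-i'}\ell(Q)\quad\text{if }Q\in\mathcal G_i,\qquad\qquad
\osc_{Q'}X_i\le C2^{i-i'}\quad\text{if }Q'\in\mathcal G_{i'}.
\end{equation}
Item (i) is now clear, and (ii) and (iii) follow by summing geometric series.

For (iv), let $i\le i'\le NM$ and $Q'\in\mathcal G_{i'}$. The mean of $X_{i'}$ on $Q'$ is $P-P_{Q'}$, which has norm at most $1/M$. By \eqref{eq:two}, $X_i$ differs on $Q'$ from the bounded constant matrix $X_i(x_{Q'})$ by at most $C2^{i-i'}$. Hence
\[
\Big|\int_{Q'}\langle X_i,X_{i'}\rangle\,d\mu\Big|\le C\big(2^{i-i'}+M^{-1}\big)\mu(Q').
\]
We sum over $Q'$. Since $\mu(R\setminus G_{i'})\le\mu(R)/M$ by \eqref{eq:cover}, we obtain
\[
\Big|\int_R\langle X_i,X_{i'}\rangle\,d\mu\Big|\le C\big(2^{i-i'}+M^{-1}\big)\mu(R).
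\]
The sum of these bounds over all pairs $i,i'$ in one block is at most $CM\mu(R)$. Dividing by $M^2$ gives (iv).
\end{proof}

\subsection{Packing of the bad cubes}\label{sub:pack}

We now bring in the approximation hypothesis. It rules out \eqref{eq:cover}, and this bounds the total mass of an $(M,P)$-family.

\begin{proposition}\label{prop:pack}
Suppose that $\mu$ satisfies $\mathrm{GWALA}_1$ with constants $K(\cdot)$. There are integers $N,M$, depending only on $n,\alpha,D,d,\delta$ and $K(\cdot)$, such that for every $P\in\mathcal P$ and every $(M,P)$-family $\mathcal B$,
\[
\sum_{Q\in\mathcal B}\mu(Q)\le NM^2\,\mu\Big(\bigcup_{Q\in\mathcal B}Q\Big).
\]
\end{proposition}

\begin{proof}
The integer $N$ will be chosen in Step IV. We put $M:=C_0N^2$, where the integer $C_0\ge4$ depends only on $n,\alpha,D,d,\delta$ and is large enough for the inequalities marked $(*)$ below. Suppose that some $R\in\mathcal B$ satisfies \eqref{eq:cover}, and let $v_0,\dots,v_{N-1}$ be given by Proposition~\ref{prop:avg}. Steps I--IV show that this is impossible.

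\medskip
\noindent\textbf{Step I. The active cubes.}
For $0\le j<N$ put $S_j:=\sum_{l<j}|\nabla v_l|$. Call a cube $Q\in\mathcal G_{jM}$ \emph{active} if $S_j\le1$ at every point of $Q$. If $Q\in\mathcal G_{jM}$ is not active, then by (iii)
\[
S_j\ge1-\frac{CN}{M}\overset{(*)}{\ge}\frac12\qquad\text{on all of }Q.
\]
By (iv) and the Cauchy--Schwarz inequality, the inactive cubes of $\mathcal G_{jM}$ therefore have total measure at most
\[
2\int_RS_j\,d\mu\le\frac{CN}{\sqrt M}\,\mu(R)\overset{(*)}{\le}\frac14\mu(R).
\]
On the other hand, $\mu(G_{jM})\ge\frac34\mu(R)$ by \eqref{eq:cover}. Summing over $j$, we get
\begin{equation}\label{eq:active}
\sum_{Q\text{ active}}\mu(Q)\ge\frac N2\,\mu(R).
\end{equation}

\medskip
\noindent\textbf{Step II. The perturbations.}
Let $Q\in\mathcal G_{jM}$ be active. Choose a smooth $\chi_Q:\R^n\to[0,1]$, supported in $Q$ and equal to $1$ on $B(x_Q,2r_Q)$, with $|\nabla\chi_Q|\le C/\ell(Q)$. Define
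\[
t_Q:=\frac{\ell(Q)}{\sqrt M},\qquad g_{Q,a}:=t_Q\,\chi_Q\,\psi\Big(\frac{v_j}{t_Q}-a\Big)\quad\text{for }a\in\Z^m.
\]
Only finitely many of these functions are non-zero, because $v_j$ is bounded on $Q$. Each point of $\R^m$ lies in the supports of at most $8^m$ of the functions $\psi(\cdot-a)$, so
\[
\sum_a|\nabla g_{Q,a}|\le C\big(M^{-1/2}+|\nabla v_j|\big)\mathbf 1_Q.
\]
Let $y\in\R^n$ lie in some active cube, and let $j$ be the largest index for which $y$ lies in an active cube of $\mathcal G_{jM}$. Then $S_j(y)\le1$. Since $y$ lies in at most one cube of each generation, (i) gives
\begin{equation}\label{eq:lip}
\sum_{Q\text{ active}}\ \sum_a|\nabla g_{Q,a}(y)|\le C\big(NM^{-1/2}+S_j(y)+|\nabla v_j(y)|\big)\le\Lambda ,
\end{equation}
where $\Lambda$ depends only on $n,\alpha,D,d,\delta$. At all other points the left-hand side vanishes, so the bound $\Lambda$ holds on the whole of $\R^n$.

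\medskip
\noindent\textbf{Step III. Lower bound for the coefficients.}
Let $A$ and $c_0$ be the constants of Lemma~\ref{lem:avoid}. For an active cube $Q\in\mathcal G_{jM}$ put
\[
\mathscr T_Q:=(E\cap B_Q)\times[At_Q,2At_Q].
\]
If $(x,s)\in\mathscr T_Q$, then
\[
s\le\frac{2A\,\ell(Q)}{\sqrt M}\overset{(*)}{\le}\frac{\ell(Q)}{48}\le r_Q<\diam E .
\]
So $(x,s)\in H$ and $\chi_Q=1$ on $B(x,s)$. Moreover, (ii) gives
\[
|v_j(y)-Py|\le\frac{C\ell(Q)}M\overset{(*)}{\le}t_Q\qquad\text{for }y\in B(x,s).
\]
Lemma~\ref{lem:avoid} now shows that
\begin{equation}\label{eq:large}
\max_a\Omega(g_{Q,a};x,s)>c_0\qquad\text{for all }(x,s)\in\mathscr T_Q.
\end{equation}

\medskip
\noindent\textbf{Step IV. The contradiction.}
Two distinct active cubes are either disjoint or, by \eqref{eq:decay}, have side lengths in a ratio of at least $2^M>2$. So the sets $\mathscr T_Q$ are pairwise disjoint. By \eqref{eq:mass} and \eqref{eq:active}, their union $\mathscr T$ satisfies
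\[
\sigma(\mathscr T)=\log2\sum_{Q\text{ active}}\mu(B_Q)\ge cN\mu(R).
\]
By \eqref{eq:lip}, \eqref{eq:large} and Lemma~\ref{lem:signs}, the set $\mathscr T$ is Carleson with constant $2K(c_0/\Lambda)$. It is contained in $B(x_R,\rho)\times(0,\rho)$ with $\rho=\sqrt n\,\ell(R)$. Using \eqref{eq:mass} again, we find
\[
\sigma(\mathscr T)\le CK(c_0/\Lambda)\,\mu(R).
\]
Hence $N\le C_1K(c_0/\Lambda)$, where $C_1$, $c_0$ and $\Lambda$ depend only on $n,\alpha,D,d,\delta$. We choose $N$ larger than this bound. Then no $R\in\mathcal B$ satisfies \eqref{eq:cover}.

\medskip
\noindent\textbf{Step V. Summation.}
We have shown that $\mu(G_{NM}(R))\le(1-1/M)\mu(R)$ for every $R\in\mathcal B$. Since $G_{i+NM}(R)$ is the disjoint union of the sets $G_{NM}(Q)$ with $Q\in\mathcal G_i(R)$, iteration gives $\mu(G_{lNM}(R))\le(1-1/M)^l\mu(R)$ for all $l\ge0$. The sets $G_i(R)$ decrease with $i$, so
\[
\sum_{Q\in\mathcal B,\ Q\subseteq R}\mu(Q)=\sum_{i\ge0}\mu(G_i(R))\le NM\sum_{l\ge0}(1-1/M)^l\mu(R)=NM^2\mu(R).
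\]
Summing over the maximal cubes $R$ of $\mathcal B$ completes the proof.
\end{proof}

\subsection{From GWALA to uniform rectifiability}

It remains to sort the bad cubes according to their matrices and to read off the geometry.

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
Let $N,M$ be as in Proposition~\ref{prop:pack}, and let $P_1,\dots,P_L$ be a finite $1/M$-net in $\mathcal P$. Every finite family of bad cubes splits into at most $2^nL$ subfamilies, each of which is an $(M,P_l)$-family for some $l$. Hence, for every ball $B\subseteq\R^n$,
\begin{equation}\label{eq:allbad}
\sum_{Q\text{ bad},\ Q\subseteq B}\mu(Q)\le2^nLNM^2\,\mu(B).
\end{equation}
By Lemma~\ref{lem:third}, every pair that is not $\delta$-ruled belongs to the Borel set
\[
\mathscr S:=H\cap\bigcup_{Q\text{ bad}}Q\times\big[\ell(Q)/48,\ \ell(Q)/8\big].
\]
Let $x\in E$ and $\rho>0$. If the term of a cube $Q$ meets $B(x,\rho)\times(0,\rho)$, then $\ell(Q)\le48\rho$ and $Q\subseteq B(x,49\sqrt n\rho)$. This term has $\sigma$-measure at most $\mu(Q)\log6$. By \eqref{eq:allbad} and \eqref{eq:upper}, the set $\mathscr S$ is Carleson.
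\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ruled}, $\delta$-ruled pairs exist for every $\delta\in(0,1)$, since $H$ itself is not Carleson. Let $(x,r)$ be such a pair, with $V$ as in \eqref{eq:ruled}. In this proof the constants do not depend on $\delta$.

Choose at least $c\delta^{-k}$ points of $(x+V)\cap B(x,r)$ at mutual distances at least $5\delta r$, and move each of them by at most $\delta r$ to a point of $E$. The balls of radius $\delta r$ around the new points are disjoint and contained in $B(x,3r)$. Thus
\[
c\,\delta^{-k}(\delta r)^\alpha\le\mu(B(x,3r))\le Cr^\alpha.
\]
Letting $\delta\to0$ gives $\alpha\ge k$. Hence $\alpha=k$ is an integer.

Now let $Y\subseteq E\cap B(x,r)$ be a finite $\delta r$-net of $E\cap B(x,r)$, and put $Z:=Y+V$. This is a finite union of $k$-planes, and every point of $E\cap B(x,r)$ is within $\delta r$ of it. Conversely, a point of $Z\cap B(x,r)$ has the form $y+w$ with $y\in Y$, $w\in V$ and $|w|\le2r$, so it is within $\delta r$ of $E$ by \eqref{eq:ruled}. Every $\delta$-ruled pair therefore admits the approximation required in Theorem~\ref{thm:baup}, and the remaining pairs form a Carleson set. We conclude that $\mu$ is uniformly rectifiable.
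\end{proof}

\begin{remark}
The proof uses less than the stated hypothesis. The approximation property is applied only to smooth functions with compact support. Moreover, Lemmas~\ref{lem:signs} and~\ref{lem:avoid} use $\mathcal F$ at one pair $(x,r)$ at a time. So the space $\mathcal F$ may vary with $(x,r)$, provided that it does not depend on $f$ and that its dimension stays bounded.
\end{remark}

\end{document}
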